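# Multicolourings of Kneser graphs and their Mycielskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Liu and Zhu conjectured that the Mycielskian of the Kneser graph $KG(n,k)$ has $k$-th chromatic number $n+k$ whenever $n\ge 3k-1$. Using the alternation method of Alishahi and Hajiabolhassan, we prove this for every $n\ge 3k$. We also consider Stahl's 1976 conjecture that $\chi_{qk-r}(KG(n,k))=qn-2r$ for $0\le r<k$. We prove it for all $n$ and $q$ when $r=1$ or $r\le 3k/19$. In general we reduce the known additive error from $k^2-3k+4$ to $r-1$.

## 1. Results

A *$t$-fold colouring* of a graph $G$ gives each vertex a set of $t$ colours, with adjacent vertices receiving disjoint sets. The least possible total number of colours is $\chi_t(G)$. For $n\ge 2k$, the *Kneser graph* $KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, two being adjacent when they are disjoint.

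### The Lin–Liu–Zhu conjecture

The *Mycielskian* $\mu(G)$ is obtained from $G$ by adding, for each vertex $v$, a twin $v'$ adjacent to the neighbours of $v$ in $G$, and then a root adjacent to all twins.

Giving each twin the colours of its original, and the root $k$ new colours, shows that $\chi_k(\mu(G))\le\chi_k(G)+k$. For $k\ge2$ the inequality is strict whenever $\chi_k(G)\le 3k-2$ (see [9]). Lin, Liu and Zhu conjectured that equality can occur for every larger value of $\chi_k(G)$. This is equivalent to the following statement.

**Conjecture A** [9]. If $n\ge 3k-1$, then $\chi_k(\mu(KG(n,k)))=n+k$.

They proved it for $k=2,3$, for $n$ divisible by $k$, and for $n\ge 3k^2/\ln k$. I know of no later improvement.

**Theorem 1.** For all $k\ge1$ and $n\ge 3k$, we have $\chi_k(\mu(KG(n,k)))=n+k$.

### Stahl's conjecture

Throughout, $n\ge 2k$, $q\ge1$ and $0\le r\le k-1$. The next conjecture would determine exactly when one Kneser graph has a homomorphism to another.

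**Conjecture B** (Stahl [13]). $\chi_{qk-r}(KG(n,k))=qn-2r$.

Stahl proved the upper bound. Equality was known in these cases:

- $r=0$, or $n\le 2k+1$ (Stahl [13]);
- $q=1$ (Lovász [10], with [13]);
- $k\le3$ (Stahl [14]);
- $(n,k)=(10,4)$ (Kincses, Makay, Maróti, Osztényi and Zádori [8]);
- $r\le k/(n-2k)$ (Osztényi [12]; van den Heuvel and Xu [6]).

None of these covers a case with $n>3k$, $k\ge4$, $q\ge2$ and $r\ge1$. The general lower bounds were
$$qn-2r-(k^2-3k+4)\qquad\text{and}\qquad qn-\lfloor rn/k\rfloor .$$
The first is due to Stahl [14]. The second is due to van den Heuvel and Xu [6], who also refine its rounding by splitting the ground set.

**Theorem 2.** If $r\ge1$, then $\chi_{qk-r}(KG(n,k))\ge qn-3r+1$.

**Theorem 3.** Stahl's formula $\chi_{qk-r}(KG(n,k))=qn-2r$ holds in each of the following cases:

1. $r=1$;
2. $r\le 3k/19$;
3. $n>2k$ and $r\le \dfrac{k}{n-2k}+\dfrac{k(k-r)}{n}$.

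Theorem 2 shows that Stahl's formula is asymptotically correct, uniformly in $q$ and $r$, as $n/k\to\infty$. For example, in the case used by Tardif and Zhu [15] in their work on Hedetniemi's conjecture, it gives
$$2n-3k+4\le\chi_{k+1}(KG(n,k))\le 2n-2k+2\qquad(k\ge2).$$
For $k\ll n\ll k^2$, the earlier lower bounds give only $(1+o(1))n$.

**What is not proved.** Theorem 1 settles Conjecture A except at the single value $n=3k-1$, which remains open for $k\ge4$. Theorems 2 and 3 do not prove all of Conjecture B.

### Method

Alishahi and Hajiabolhassan [1] count colours on a pair of disjoint subsets of an ordered ground set. They label the pair by its alternation when this is small, and by a colour otherwise.

For Theorem 1 we keep their alternation labels, label the other pairs by *numbers* of colours, and reserve the highest labels for the colours of the root. As in [1] and in Chen [2], we use the fact that the chain in Fan's lemma grows by one element at each step.

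For Theorems 2 and 3 we again count colours on two disjoint sets, but find the sets by averaging. That argument uses no topology. Alternation enters it through Frankl's walk method for shifted families [5].

## 2. Proof of Theorem 1

A *signed set* is a nonzero vector $X\in\{+,-,0\}^n$, identified with the pair $(X^+,X^-)$ of its positive and negative positions. Put $|X|=|X^+|+|X^-|$. Write $X\preceq Y$ if $X^+\subseteq Y^+$ and $X^-\subseteq Y^-$. Let $\operatorname{alt}(X)$ be the greatest length of an alternating subsequence of the nonzero entries of $X$.

We use the following consequence of Fan's lemma ([4]; see [1] for this formulation).

**Fan's lemma.** Let $\lambda$ map signed sets to nonzero integers. Suppose that $\lambda(-X)=-\lambda(X)$ for all $X$, and that there are no $X\preceq Y$ with $\lambda(X)=-\lambda(Y)$. Then there is a chain $X_1\preceq\dots\preceq X_n$ whose labels have pairwise distinct absolute values.

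The upper bound in Theorem 1 follows from $\chi_k(KG(n,k))\le n$. For the lower bound, take a $k$-fold colouring $c$ of $\mu(KG(n,k))$ with colour set $[N]$. Clearly $N\ge 2k$. Let $U$ be the set of $k$ colours of the root.

For $S\subseteq[n]$, let $\Gamma(S)$ be the union of the sets $c(A)$ over all original vertices $A\subseteq S$. For a signed set $X$, the sets $\Gamma(X^+)$ and $\Gamma(X^-)$ are disjoint. Denote their union by $\Gamma(X)$, and give each colour in $\Gamma(X)$ the sign of the side on which it appears.

Define $\lambda$ as follows.

| Type | Condition | Absolute value of $\lambda(X)$ | Sign of $\lambda(X)$ |
|---|---|---|---|
| I | $\Gamma(X)\cap U=\varnothing$ and $\operatorname{alt}(X)<2k$ | $\operatorname{alt}(X)$ | first nonzero entry of $X$ |
| II | $\Gamma(X)\cap U=\varnothing$ and $\operatorname{alt}(X)\ge2k$ | $\lvert\Gamma(X)\rvert$ | sign of $\min\Gamma(X)$ |
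| III | $\Gamma(X)\cap U\ne\varnothing$ | $N+\lvert\Gamma(X)\cap U\rvert$ | sign of $\min(\Gamma(X)\cap U)$ |

In type II both sides of $X$ have at least $k$ elements, so $|\Gamma(X)|\ge2k$. The absolute values for the three types therefore lie in the disjoint intervals
$$[1,2k-1],\qquad [2k,N],\qquad [N+1,N+k].$$
Both $\operatorname{alt}$ and $\Gamma$ are monotone under $\preceq$, so $|\lambda|$ is monotone. Also $\lambda(-X)=-\lambda(X)$.

Suppose that $X\preceq Y$ and $|\lambda(X)|=|\lambda(Y)|$. Then $X$ and $Y$ have the same type.

- In type I their first nonzero entries agree. Otherwise the first nonzero entry of $Y$ would extend a longest alternating subsequence of $X$.
- In type II we have $\Gamma(X)=\Gamma(Y)$, and in type III we have $\Gamma(X)\cap U=\Gamma(Y)\cap U$. Every colour of $\Gamma(X)$ has the same sign in $X$ as in $Y$.

In each case $\lambda(X)=\lambda(Y)$, so Fan's lemma applies.

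The members of the resulting chain are distinct, so $|X_i|=i$. By monotonicity the values $|\lambda(X_i)|$ strictly increase, so $|\lambda(X_i)|\ge i$. At most $k$ members have type III, and they come last. Hence $X=X_{n-k}$ is not of type III. Since $|\lambda(X)|\ge n-k\ge2k$, it is of type II. Thus
$$|X|=n-k,\qquad \Gamma(X)\cap U=\varnothing,\qquad |\Gamma(X)|\ge n-k.$$

The set $B=[n]\setminus(X^+\cup X^-)$ has exactly $k$ elements. Its twin $B'$ is adjacent to the root and to every original vertex contained in $X^+$ or $X^-$. Therefore $\Gamma(X)$, $U$ and $c(B')$ are pairwise disjoint, and
$$N\ge(n-k)+k+k=n+k.\qquad\blacksquare$$

## 3. Covering numbers of colour classes

Fix a $(qk-r)$-fold colouring of $KG(n,k)$ with $N$ colours, and put
$$\delta=qn-N.$$
Stahl's conjecture says that $\delta\le2r$.

For a colour $\gamma$ and $R\subseteq[n]$, let $\tau_\gamma(R)$ be the least size of a set $D\subseteq R$ meeting every $k$-subset of $R$ that has colour $\gamma$. Thus $\tau_\gamma(R)=0$ exactly when $\gamma$ does not appear inside $R$. If $|R|=k$, then $\tau_\gamma(R)\le1$.

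Call a function $f:2^{[n]}\to\mathbb Z_{\ge0}$ *admissible* if
$$f(R)+f(R')\le|R\cap R'|+1\quad\text{whenever } f(R),f(R')>0. \tag{1}$$
The case $R=R'$ is included.

**Lemma 4.** Each $\tau_\gamma$ is admissible.

*Proof.* If (1) fails, partition $R\cap R'$ into sets $D,D'$ with $|D|<\tau_\gamma(R)$ and $|D'|<\tau_\gamma(R')$. Then $R\setminus D$ and $R'\setminus D'$ are disjoint, and each contains a $k$-set of colour $\gamma$. This is impossible. ∎

**Lemma 5.** Let $|R|\ge k$, and let $G$ be a set of at most $k-r-1$ colours. Then
$$|G|+\sum_{\gamma\notin G}\tau_\gamma(R)\ge q|R|-r.$$

*Proof.* For each $\gamma\notin G$, choose a set $D_\gamma\subseteq R$ attaining $\tau_\gamma(R)$. Give $x\in R$ the weight $w(x)=|\{\gamma\notin G:x\in D_\gamma\}|$. The total weight of $R$ is $\sum_{\gamma\notin G}\tau_\gamma(R)$.

Every $k$-set $A\subseteq R$ meets $D_\gamma$ for each of its colours $\gamma\notin G$. Hence
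$$w(A)\ge qk-r-|G|>(q-1)k.$$
Let $A$ consist of $k$ lightest elements of $R$. The weights are integers, so some element of $A$ has weight at least $q$. So does every element of $R\setminus A$. Therefore
$$w(R)\ge qk-r-|G|+q(|R|-k).\qquad\blacksquare$$

Write $\mathbb E_m$ and $\mathbb P_m$ for expectation and probability over a uniformly random $m$-subset of $[n]$. Define
$$\pi(f)=\mathbb P_{\lfloor n/2\rfloor}(f\ge2)+\mathbb P_{\lceil n/2\rceil}(f\ge2),\qquad \Pi=\sum_\gamma\pi(\tau_\gamma).$$

**Lemma 6.** If $\delta\ge2r+1$, then $\Pi\ge k-r$.

*Proof.* Partition $[n]$ uniformly at random into parts $X^+,X^-$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Put $G^\pm=\{\gamma:\tau_\gamma(X^\pm)\ge2\}$. The expectation of $|G^+|+|G^-|$ is $\Pi$.

If $\Pi<k-r$, some partition has $|G^+|+|G^-|\le k-r-1$. Apply Lemma 5 to $X^\pm$ and $G^\pm$. Its left side is exactly the number of colours appearing inside $X^\pm$. No colour appears on both sides, so
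$$N\ge(q|X^+|-r)+(q|X^-|-r)=qn-2r.$$
This contradicts $\delta\ge 2r+1$. ∎

## 4. A weighted Erdős–Ko–Rado inequality

We use two classical theorems.

- **Erdős–Ko–Rado** [3]. If $a\le n/2$, an intersecting family of $a$-subsets of $[n]$ has at most $\binom{n-1}{a-1}$ members.
- **Kruskal–Katona, in Lovász's form** [11, Problem 13.31]. If a family of $a$-sets has $\binom xa$ members, with $x\ge a$ real, then for $1\le g\le a$ at least $\binom xg$ sets of size $g$ are contained in a member.

**Proposition 7.** Let $f$ be admissible and $2\le m\le n/2$. Suppose that one of the following holds:

- **(a)** $n\ge3m-2$ and $\theta=\dfrac{n-3m+2}{n-2m+1}$;
- **(b)** $f\le1$ on all $m$-sets and $\theta=\dfrac{n-2m}{n-m-1}$.

Then
$$\frac nm\,\mathbb E_m f\le1-\theta\,\frac{n-m+1}{n}\,\pi(f).$$

Steps 1 and 2 of the proof adapt standard shifting arguments [3, 5]. The count in Step 3 is a form of Katona's intersection-shadow theorem [7].

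*Proof.* **Step 1: shifting.** Fix $x<y$. For every set $T$ avoiding $x$ and $y$, rearrange the two values $f(T\cup\{x\})$ and $f(T\cup\{y\})$ so that the larger is at $T\cup\{x\}$. Call the resulting function $f'$. We check (1) for sets $R,R'$ on which $f'$ is positive.

Suppose first that $R$ contains both or neither of $x,y$. Then $f'(R)=f(R)$, and exchanging $x$ and $y$ in $R'$ does not change $|R\cap R'|$. So (1) holds. The same applies with $R$ and $R'$ interchanged.

Otherwise each of $R,R'$ contains exactly one of $x,y$. Delete that element to obtain $T,T'$.

- If $R,R'$ contain the same one of $x,y$, then $f'(R)$ and $f'(R')$ are values of $f$ at two sets meeting in at most $|T\cap T'|+1=|R\cap R'|$ elements.
- If $x\in R$ and $y\in R'$, write $f'(R)=f(T\cup\{z\})$, where $\{z,z'\}=\{x,y\}$. Then $f'(R')\le f(T'\cup\{z'\})$, and these two sets meet in $|T\cap T'|=|R\cap R'|$ elements.

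So $f'$ is admissible. The operation preserves the distribution of values on sets of each size. Whenever it changes $f$, it decreases $\sum_R f(R)\sum_{x\in R}x$. We may therefore assume that replacing an element of a set by a smaller element outside the set never decreases $f$.

**Step 2: alternation.** Say that $R$ *leads by $h$* on an interval $I$ if $|I\cap R|-|I\setminus R|=h$. We claim:

> If $f(R)\ge s\ge1$, then $R$ leads by $2s-1$ on some initial segment of $[n]$.

Put $h=2s-1$ and $R=\{a_1<\dots<a_v\}$. Taking $R'=R$ in (1) gives $v\ge h$. If $a_{h+i}\le h+2i$ for some $i\ge0$, the lead on $[a_{h+i}]$ is at least $h$. The lead changes in unit steps, so the claim follows.

Otherwise $a_{h+i}\ge h+2i+1$ for all $0\le i\le v-h$. Both sets
$$[h-1]\cup\{h,h+2,\dots,2v-h\},\qquad [h-1]\cup\{h+1,h+3,\dots,2v-h+1\}$$
can then be obtained from $R$ by moving elements to the left. So $f\ge s$ on both. They meet in only $2s-2$ elements, contradicting (1).

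**Step 3: counting $m$-sets.** Let $\mathcal B$ be the family of $m$-sets that contain $1$ and on which $f=0$. Put $b=|\mathcal B|/\binom{n-1}{m-1}$. Define families of $m$-sets by
$$\mathcal C_{2s-1}=\{R:1\notin R,\ f(R)\ge s\}\quad(s\ge1),$$
$$\mathcal C_{2s-2}=\{R:1\in R,\ f(R)\ge s\}\quad(s\ge2).$$
Then
$$\sum_{|R|=m}f(R)=\binom{n-1}{m-1}-|\mathcal B|+\sum_{j\ge1}|\mathcal C_j|. \tag{2}$$

Write $(x)_j=x(x-1)\cdots(x-j+1)$. We show that $\mathcal C_j$ is empty for $j\ge m$, and that
$$|\mathcal C_j|\le\rho_j|\mathcal B|,\qquad\rho_j=\frac{(m-1)_j}{(n-m-1)_j}\qquad(1\le j<m). \tag{3}$$

Let $R\in\mathcal C_j$ and $S=R\setminus\{1\}$. By (1), every $(m-1)$-set $B\subseteq\{2,\dots,n\}\setminus S$ satisfies $B\cup\{1\}\in\mathcal B$. Indeed, either $B\cup\{1\}$ is disjoint from $R$, or it meets $R$ in one element and $f(R)\ge2$.

Put $u=j+1$ if $j$ is odd, and $u=j$ if $j$ is even. In both cases $|S|-u=m-1-j$. By Step 2, $S$ leads by $u$ on some initial segment of $\{2,\dots,n\}$. Let $I$ be the shortest such segment, and put $Q=I\setminus S$. Group the members of $\mathcal C_j$ according to the pair $(I,Q)$.

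Fix a nonempty group, and set
$$i=|Q|,\qquad W=\{2,\dots,n\}\setminus I,\qquad a=m-1-i.$$
Each $S$ in the group has $|S\cap W|=|S|-u-i=a-j$. In particular, $j\le a\le m-1$. The number $z=|W\setminus S|$ is the same throughout the group, and
$$z=n-1-|S|-i\ge n-m-1-i\ge a.$$

To $S$ associate all the sets $\{1\}\cup Q\cup B'$, where $B'$ is an $a$-subset of $W\setminus S$. These are $\binom za$ members of $\mathcal B$. Since $|W\setminus B'|=z-j$, each of them is associated with at most $\binom{z-j}{a-j}$ members of the group. The size of the group, divided by the number of its associated sets, is therefore at most
$$\frac{\binom{z-j}{a-j}}{\binom za}=\frac{(a)_j}{(z)_j}\le\frac{(m-1-i)_j}{(n-m-1-i)_j}\le\rho_j.$$

An associated set determines its group. Namely, $I$ is the shortest initial segment of $\{2,\dots,n\}$ on which its complement leads by $u$, and $Q$ is its intersection with $I$. Summing over the groups proves (3).

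With $\rho_0=1$, we have $(n-m-j)\rho_j=(m-j)\rho_{j-1}$. Equivalently,
$$(n-2m+1)\rho_j=(m-j)\rho_{j-1}-(m-1-j)\rho_j.$$
This telescopes to $\sum_{j=1}^{m-1}\rho_j=(m-1)/(n-2m+1)$, which equals $1-\theta$ in case (a). In case (b) only $\mathcal C_1$ can be nonempty, and $\rho_1=1-\theta$. In both cases, (2) and (3) give
$$\frac nm\,\mathbb E_m f\le1-\theta b. \tag{4}$$

**Step 4: the middle layers.** Let $\ell\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $p=\mathbb P_\ell(f\ge2)$. We show that
$$p\le\frac{\ell}{n-m+1}\,b. \tag{5}$$

Assume $p>0$. Put $a=n-\ell\ge m$, and let $\mathcal D$ consist of the complements of the $\ell$-sets on which $f\ge2$. By (1), any two of these $\ell$-sets share at least three elements. If $\ell\le n/2$, apply Erdős–Ko–Rado to them. If $\ell=(n+1)/2$, then $\mathcal D$ is intersecting, and we apply it to $\mathcal D$. Either way $|\mathcal D|\le\binom{n-1}{a}$, so $|\mathcal D|=\binom xa$ for some real $x\in[a,n-1]$.

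Let $\nu$ be the proportion of $(m-1)$-subsets of $[n]$ that lie in a member of $\mathcal D$. Kruskal–Katona gives
$$\frac\nu p\ge\prod_{i=m-1}^{a-1}\frac{n-i}{x-i}\ge\prod_{i=m-1}^{a-1}\frac{n-i}{n-1-i}=\frac{n-m+1}{\ell}.$$

It remains to show that $b\ge\nu$. Choose a uniformly random $(m-1)$-set $B\subseteq[n]$. If $1\notin B$, add $1$ to it. Otherwise add a uniformly random element outside $B$. By symmetry, the result is a uniformly random $m$-set containing $1$.

If $B$ lies in a member of $\mathcal D$, this $m$-set meets some set with $f\ge2$ in at most one element. By (1) it then belongs to $\mathcal B$. Hence $b\ge\nu$, which proves (5).

Adding (5) for $\ell=\lfloor n/2\rfloor$ and $\ell=\lceil n/2\rceil$ gives $\pi(f)\le bn/(n-m+1)$. Since $\theta\ge0$, the proposition follows from (4). ∎

## 5. Proofs of Theorems 2 and 3

Stahl [13] proved the upper bound and the cases $r=0$ and $n=2k$. So assume $r\ge1$ and $n>2k$; in particular $k\ge2$. A colouring with $\delta\le2r$ satisfies the lower bounds of both theorems. Consider, then, a colouring with
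$$\delta\ge2r+1.$$
By Lemma 6, $\Pi\ge k-r>0$.

For $m\ge k$, averaging Lemma 5 with $G=\varnothing$ gives $\sum_\gamma\mathbb E_m\tau_\gamma\ge qm-r$. Applying Proposition 7 to each of the $N$ functions $\tau_\gamma$, we obtain
$$\delta+\theta\,\frac{n-m+1}{n}\,\Pi\le\frac{rn}{m}. \tag{6}$$
This holds for $m=k$ with $\theta$ as in (b). It also holds for $k\le m\le(n+2)/3$ with $\theta$ as in (a), since $(n+2)/3\le n/2$.

**Proof of Theorem 2.** If $n\le3k$, take $m=k$ and use (b). Then $\theta>0$, so (6) gives $\delta<rn/k\le3r$.

If $n>3k$, take $m=\lceil n/3\rceil$ and use (a). Either $m>n/3$, or $m=n/3$ and $\theta>0$. In both cases (6) gives $\delta<3r$.

Thus $N\ge qn-3r+1$. ∎

**Proof of Theorem 3.** Case 1 is Theorem 2 with $r=1$.

Take $m=k$ and use (b). Then $\theta(n-k+1)>n-2k$, so (6) and $\delta\ge2r+1$ give
$$\frac{n-2k}{n}\,\Pi<\frac{r(n-2k)}{k}-1.$$
Since $\Pi\ge k-r$, it follows that
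$$r>\frac{k}{n-2k}+\frac{k(k-r)}{n}. \tag{7}$$
This contradicts the hypothesis of case 3.

For case 2, suppose first that $n<4k$. Then (7) gives $r>(k-r)/4$, so $r>k/5>3k/19$, a contradiction.

If $n\ge4k$, write $n=4m+e$ with $0\le e\le3$. Then $m\ge k\ge2$, and (a) applies with $\theta=(m+e+2)/(2m+e+1)$. Since $(n-m+1)/n>3/4$ and $\delta>2r$, inequality (6) yields
$$\Pi<\frac{4r}{3}\cdot\frac{(2m+e)(2m+e+1)}{m(m+e+2)}\le\frac{16r}{3}.$$
The last inequality is equivalent to $e^2+e\le6m$, which holds because $e\le 3$ and $m\ge2$. Hence $k-r<16r/3$, that is, $r>3k/19$. This is again a contradiction. ∎

## References

1. M. Alishahi and H. Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, *J. Combin. Theory Ser. B* 115 (2015), 186–209. Preprint: *On chromatic number of Kneser hypergraphs*, arXiv, 2013.
2. P.-A. Chen, A new coloring theorem of Kneser graphs, *J. Combin. Theory Ser. A* 118 (2011), 1062–1071.
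3. P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 12 (1961), 313–320.
4. K. Fan, A generalization of Tucker's combinatorial lemma with topological applications, *Ann. of Math.* 56 (1952), 431–437.
5. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, 81–110.
6. J. van den Heuvel and X. Xu, Multi-colouring of Kneser graphs: notes on Stahl's conjecture, arXiv:2407.05730.
7. G. O. H. Katona, Intersection theorems for systems of finite sets, *Acta Math. Acad. Sci. Hungar.* 15 (1964), 329–337.
8. J. Kincses, G. Makay, M. Maróti, J. Osztényi and L. Zádori, A special case of the Stahl conjecture, *European J. Combin.* 34 (2013).
9. W. Lin, D. D.-F. Liu and X. Zhu, Multi-coloring the Mycielskian of graphs, *J. Graph Theory* 63 (2010), 311–323.
10. L. Lovász, Kneser's conjecture, chromatic number, and homotopy, *J. Combin. Theory Ser. A* 25 (1978), 319–324.
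11. L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979.
12. J. Osztényi, Proof of Stahl's conjecture in some new cases, *Discrete Appl. Math.* (2020).
13. S. Stahl, $n$-tuple colorings and associated graphs, *J. Combin. Theory Ser. B* 20 (1976), 185–203.
14. S. Stahl, The multichromatic numbers of some Kneser graphs, *Discrete Math.* 185 (1998), 287–291.
15. C. Tardif and X. Zhu, A note on Hedetniemi's conjecture, Stahl's conjecture and the Poljak–Rödl function, *Electron. J. Combin.* 26(4) (2019), P4.32.
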